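\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{obs}{Observation}

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\off}{off}
\DeclareMathOperator{\eq}{eq}
\newcommand{\F}{\mathbb{F}}
\newcommand{\unit}{\mathbf{1}}
\newcommand{\Lang}{\mathcal{L}}
\newcommand{\Col}{\textsc{3-Coloring}}

\title{On the Approximation Hardness of the Localization Number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The localization number $\zeta(G)$ of a graph $G$ is the least number of distance probes per round that suffices to locate an invisible robber walking through~$G$. It is the analogue of the metric dimension for a moving target. Computing it is known to be NP-hard, but the published reduction leaves room for approximation factors anywhere between logarithmic and linear in the number $n$ of vertices. We close this gap up to a factor of $n^{o(1)}$. Our tool is a transformation of near-linear size from a search game on labeled graphs to the localization game, and we apply it twice.

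First, for every $\varepsilon>0$ it is NP-hard to distinguish graphs with $\zeta(G)>n^{1-\varepsilon}$ from graphs with $\zeta(G)=1$. Hence the trivial factor-$n$ approximation is essentially optimal unless $\mathrm{P}=\mathrm{NP}$. Under the Exponential Time Hypothesis, even the factor $n/(\log n)^{c}$ is impossible for some constant~$c$. Second, it is EXPTIME-hard to distinguish $\zeta(G)>n^{1/7}$ from $\zeta(G)=1$. This excludes a polynomial-time factor-$n^{1/7}$ approximation without any complexity assumption.
\end{abstract}

\section{Introduction}

In the \emph{localization game}, $k$ cops search for an invisible robber in a connected graph~$G$. In every round the cops \emph{probe} at most $k$ vertices and learn the distance from each of them to the robber. Then the robber moves to a neighbor or stays where he is. The cops win as soon as the answers determine his current vertex. The \emph{localization number} $\zeta(G)$ is the least $k\ge1$ for which they have a strategy that wins against every robber. The game goes back to Seager~\cite{Sea12} and Carraher et al.~\cite{CCDEW12} for one cop, and to Haslegrave et al.~\cite{HJK18} and Bosek et al.~\cite{BGG18} for several cops.
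\begin{center}
\begin{minipage}{0.9\linewidth}
\textsc{Localization Number}\\
\textbf{Input:} A connected graph $G$ on $n$ vertices and an integer $k\ge1$.\\
\textbf{Question:} Is $\zeta(G)\le k$?
\end{minipage}
\end{center}
The game models the tracking of a mobile device in a wireless network~\cite{BGG18}. If the cops have to win in the first round, then the number of cops needed is the metric dimension of~$G$. Further background can be found in~\cite{BBHMP22,BK20}.

The approximability of the metric dimension is well understood. There is a factor-$O(\log n)$ approximation~\cite{KRR96}, and Hartung and Nichterlein~\cite{HN13} proved a matching lower bound for graphs of maximum degree three. Most work on the localization number concerns combinatorial bounds, for example in terms of the pathwidth~\cite{BGG18}, the maximum degree~\cite{HJK18}, or the degeneracy~\cite{BK20}. Bosek et al.~\cite{BGG18} showed that \textsc{Localization Number} is NP-hard on graphs of diameter two. Their reduction starts from locating-dominating sets and changes the optimum by an additive constant, so the logarithmic inapproximability of that problem~\cite{Suo07} carries over. We know of no stronger published lower bound on the approximation factor. On the other side, factor $n$ is trivial since $1\le\zeta(G)\le n$. Among related games, the exact decision problem is EXPTIME-complete for Cops and Robbers~\cite{Kin15} and PSPACE-complete for Hunters and Rabbit~\cite{BM26}.

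\paragraph{Our Contribution.}
We show that the trivial factor is essentially the best possible. For every $\varepsilon>0$ we give a polynomial-time reduction from \Col{} that outputs a bipartite graph $G$ with $\zeta(G)>n^{1-\varepsilon}$ if the input is 3-colorable and with $\zeta(G)=1$ otherwise (Theorem~\ref{thm:np}). The reduction does not use the PCP theorem. With different parameters it excludes the factor $n/(\log n)^c$ under the Exponential Time Hypothesis (Theorem~\ref{thm:eth}).

For a smaller polynomial factor we need no assumption at all. Distinguishing $\zeta(G)>n^{1/7}$ from $\zeta(G)=1$ is EXPTIME-hard (Theorem~\ref{thm:exp}), so every factor-$n^{1/7}$ approximation takes time $2^{n^{\Omega(1)}}$ on infinitely many inputs (Theorem~\ref{thm:uncond}).

Both reductions build on the key idea of Hartung and Nichterlein~\cite{HN13}. They encode incidences by long paths and attach everything to a skeleton, with lengths chosen so that one such path is a shortcut but two in a row are not. An arbitrary vertex then sees only its own incidences, while a few landmarks resolve everything except an intended ambiguity. We use this idea to control what the cops learn about a moving robber. Our skeleton is a subdivided star. Its unsubdivided form, a universal vertex, was used for this game in~\cite{BGG18}, and we pass from several cops to one by a theorem of~\cite{HJK18}.

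We also borrow tools from complexity theory. The first reduction uses universal hashing~\cite{CW79} in the role that dispersers play in Zuckerman's gap amplification~\cite{Zuc07}. The second checks a computation by fingerprints, as Lipton~\cite{Lip90} did, and uses the sum-check method~\cite{LFKN92}.

\paragraph{Preliminaries.}
Graphs are finite, simple, and undirected, and $N[v]$ is the closed neighborhood of~$v$. We write $[m]=\{1,\dots,m\}$, and logarithms are binary. For a prime $q$, the field with $q$ elements is $\F_q$. We identify a vector $x\in\F_q^m$ with the polynomial $x(X)=\sum_{j=1}^m x_jX^j$, which has at most $m$ roots if $x\ne0$. The $j$-th unit vector is~$\unit_j$.

A \emph{lazy walk} is a sequence $v_0,v_1,\dots$ with $v_{t+1}\in N[v_t]$ for all $t$. It is a \emph{walk} if $v_{t+1}\neq v_t$ for all $t$. The robber follows a lazy walk and is at $v_t$ in round~$t$. He is \emph{located} in round $t$ if all lazy walks that produce the answers of rounds $0,\dots,t$ are at the same vertex in that round. A strategy of the cops is deterministic, and it wins if every infinite lazy walk is located in some round.

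The graph $H^{1/y}$ arises from $H$ by replacing every edge by a path of length $y$, called a \emph{$y$-path}. We use the following result.

\begin{lemma}[Haslegrave, Johnson, and Koch {\cite[Theorem~1]{HJK18}}]\label{lem:hjk}
If $H$ is connected, $\zeta(H)\le k$, and $y\ge 2k+2$, then $\zeta(H^{1/y})=1$.
\end{lemma}

A factor-$\rho$ approximation outputs a number between $\zeta(G)$ and $\rho\cdot\zeta(G)$. It need not output a strategy. The problem \Col{} is NP-hard~\cite{GJ79}. The Exponential Time Hypothesis (ETH) implies that it cannot be solved in $2^{o(R)}$ time on graphs with $R$ edges and no isolated vertices~\cite{IPZ01}.

\paragraph{Organization.}
Section~\ref{sec:construction} presents the reduction from \Col, and Section~\ref{sec:correctness} proves it correct. Section~\ref{sec:exp} contains the second reduction, and Section~\ref{sec:bounds} derives the lower bounds. One algebraic lemma is proved in the appendix.

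\section{Construction of the Reduction}\label{sec:construction}

We reduce from the following problem.
\begin{center}
\begin{minipage}{0.9\linewidth}
\Col\\
\textbf{Input:} A graph $\Gamma=([\nu],E)$ with $R\ge2$ edges and no isolated vertices.\\
\textbf{Question:} Is there an $x\in\F_3^\nu$ with $x_u\ne x_v$ for all $\{u,v\}\in E$?
\end{minipage}
\end{center}
The reduction first turns $\Gamma$ into an arena and then turns the arena into a graph.

An \emph{arena} is a graph $A$ with at least two vertices in which every vertex $v$ has a \emph{label} $\lambda(v)$ and a set $\chi(v)$ of one or two \emph{tags}. We require that for every vertex $p$ there is a set $\mu(p)$ of at most three tags with
\begin{equation}\label{eq:local}
\mu(p)\cap\chi(v)\neq\emptyset\qquad\text{for all } v\in N[p].
\end{equation}
The intention is that the cops see the robber's label for free, and that they can catch him by guessing one of his tags. We write $\|A\|$ for the number of vertices plus the number of edges of~$A$.

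\paragraph{The arena.}
Fix an integer $d\ge1$. The elements of $\{0,1\}^d$ are called \emph{seeds}. Set $b:=3R^2$ and choose a prime $q$ with $b^2d<q\le2b^2d$. Fix a map $\eta\colon\F_q\to E$ under which every edge has at least $\lfloor q/R\rfloor\ge q/(2R)$ preimages. Let $L:=q^3$, and let $\eta_1,\dots,\eta_L$ be the maps
\[
\{0,1\}^d\to E,\qquad \sigma\mapsto\eta\bigl(\alpha\,\sigma(\tau)+\beta\bigr),\qquad\text{for }(\tau,\alpha,\beta)\in\F_q^3 .
\]
If $\eta_l(\sigma)=\{u,v\}$ with $u<v$, then we set $c_{l,u}(\sigma):=1$, $c_{l,v}(\sigma):=-1$, and $c_{l,j}(\sigma):=0$ for all other $j\in[\nu]$.

The arena $A_\Gamma$ is a ring of $L$ \emph{filter-gadgets}, numbered $1,\dots,L$, and one \emph{refresh-gadget}, numbered $L+1$. Its vertices have the form $(l,j,z\mid\sigma,h)$. Such a vertex lies in \emph{layer} $(l,j)$, its label is $(l,j,z)$, and its only tag is the seed~$\sigma$. For every seed $\sigma$ we create the following vertices:
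\begin{itemize}
\item $(l,0,0\mid\sigma,0)$ for $l\in[L+1]$;
\item $(l,j,z\mid\sigma,h)$ for $l\in[L]$, $j\in[\nu]$, and $z,h\in\F_3$;
\item $(L+1,j,z\mid\sigma,0)$ for $j\in[d]$ and $z\in\{0,1\}$.
\end{itemize}
We insert all edges of the following three types whose endpoints exist. Moving from the left endpoint to the right endpoint is called moving \emph{forward}, and the opposite move is \emph{backward}.
\begin{itemize}
\item \emph{Filter edges.} For $l\in[L]$ and $j\in[\nu]$:
\[(l,j-1,\tilde z\mid\sigma,h)\;-\;(l,j,z\mid\sigma,\,h+z\,c_{l,j}(\sigma)).\]
\item \emph{Refresh edges for bit $j\in[d]$.} For seeds $\sigma,\sigma'$ that agree outside bit $j$, including $\sigma'=\sigma$:
\[(L+1,j-1,\tilde z\mid\sigma,0)\;-\;(L+1,j,\sigma_j\mid\sigma',0).\]
\item \emph{Link edges.} For $l\in[L]$ and $h\ne0$:
\[(l,\nu,z\mid\sigma,h)\;-\;(l+1,0,0\mid\sigma,0).\]
The link edges $(L+1,d,z\mid\sigma,0)-(1,0,0\mid\sigma,0)$ close the ring.
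\end{itemize}
There are $\Lambda:=L(\nu+1)+d+1$ layers in cyclic order, and every edge joins two consecutive layers. A layer has at most $9\cdot2^d$ vertices, each with at most three forward neighbors. Thus $\|A_\Gamma\|\le36\Lambda2^d$. A closed neighborhood contains at most three different seeds, so \eqref{eq:local} holds.

\paragraph{The graph.}
This step applies to any arena $A$ and any integer $\kappa\ge1$. Let $N$ be the number of vertices of $A$ and set $\ell:=\lceil\log(N+1)\rceil$. Give the vertices of $A$ distinct nonzero \emph{names} in $\{0,1\}^\ell$. We extend $A$ to a graph $H=H(A)$ as follows.
\begin{enumerate}
\item For every tag $s$ add \emph{test vertices} $u_{s,1},\dots,u_{s,\ell}$. Join $u_{s,i}$ to every vertex $v$ of $A$ such that $s\in\chi(v)$ and bit $i$ of the name of $v$ is one.
\item Give the labels and the test vertices pairwise distinct \emph{codes} in $\{0,1\}^{3\ell}$, which is possible as $N+2N\ell\le2^{3\ell}$. A vertex of $A$ inherits the code of its label. Add \emph{landmarks} $a_1,\dots,a_{3\ell}$, and join $a_i$ to all test vertices and vertices of $A$ whose code has a one in position~$i$.
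\item Add a \emph{hub} $o$ adjacent to all other vertices.
\end{enumerate}
Finally, set
\[
k_0:=1+3\ell+\kappa\ell,\qquad y:=2k_0+2,\qquad G(A,\kappa):=H^{1/y}.
\]
The $y$-paths at the hub form the skeleton. The graph $H$ has diameter at most two and $O(\|A\|\ell^2)$ edges. Hence $G(A,\kappa)$ has $O(\kappa\|A\|\log^3\|A\|)$ vertices, and it is bipartite because $y$ is even. The reduction outputs $G(A_\Gamma,7b)$.

\section{Correctness of the Reduction}\label{sec:correctness}

We show that one cop wins if $\Gamma$ is not 3-colorable, and that $2^d/(Rd)^{O(1)}$ cops lose if it is.

\subsection{Basic Ideas and Intuition}

A route through the hub costs $2y$, so two consecutive $y$-paths are never shorter than the skeleton. As a result, a probe tells the cops nothing beyond the robber's labels unless he carries one of at most six tags. Conversely, a few landmarks reveal his label, and a few test vertices locate him once one of his tags has been guessed. The game on the graph is therefore roughly a game of guessing tags in the arena.

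In $A_\Gamma$ the robber's secret is his seed. He has to keep renewing it, since otherwise the cops try out all seeds. Passing forward through the refresh-gadget publishes the old seed bit by bit and replaces it by a new secret one. Passing backward publishes the new seed instead. So he has to keep going forward around the ring.

In each filter-gadget his labels spell out a coloring of $\Gamma$, and he can leave only if the edge selected by his seed is properly colored. A proper coloring lets all seeds pass. If there is none, then every filter-gadget excludes at least one edge, and fewer than $b$ seeds pass all of them. The gap arises because $b$ does not depend on the number $2^d$ of seeds.

\subsection{General Observations and Additional Notation}

A \emph{$B$-rule} for an arena is a function $f$ that maps every finite sequence of labels to a set of at most $B$ tags. Here $B$ need not be an integer. For a lazy walk $v_0,v_1,\dots$ we abbreviate $\lambda_t:=\lambda(v_t)$.
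\begin{itemize}
\item The arena is \emph{$\kappa$-searchable} if there is a $\kappa$-rule $f$ such that every infinite lazy walk satisfies $\chi(v_t)\cap f(\lambda_0,\dots,\lambda_{t-1})\neq\emptyset$ for some $t$. We say that the tags in $f(\lambda_0,\dots,\lambda_{t-1})$ are \emph{tested} in round $t$, and that the lazy walk is \emph{caught} when the intersection is nonempty.
\item The arena is \emph{$B$-evasive} if for every $B$-rule $f$ some infinite walk satisfies $\chi(v_t)\cap f(\lambda_0,\dots,\lambda_{t+1})=\emptyset$ for all $t$. We say that this walk \emph{escapes}~$f$.
\end{itemize}
In the second definition the rule sees one label ahead. This reflects that a robber inside a $y$-path exposes both of its endpoints.

We record two properties of $A_\Gamma$.

\begin{lemma}\label{lem:hash}
If $S$ is a set of at least $b$ seeds, then $\eta_l(S)=E$ for some $l\in[L]$.
\end{lemma}
\begin{proof}
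Assume $|S|=b$. Two distinct seeds agree, as polynomials, at no more than $d$ points. Since $\binom b2d<q$, there is a $\tau\in\F_q$ such that the values $\sigma(\tau)$ with $\sigma\in S$ are distinct. For uniformly random $\alpha,\beta\in\F_q$, the values $\alpha\sigma(\tau)+\beta$ are then uniform and pairwise independent.

Let $X_e$ count the seeds of $S$ that are mapped to the edge $e$. Its expectation is at least $b/(2R)$, and its variance is at most its expectation. Chebyshev's inequality gives $\Pr[X_e=0]\le2R/b=2/(3R)$. So with probability at least $1/3$ no edge is missed.
\end{proof}

The \emph{height} of a lazy walk in $A_\Gamma$ in round $t$ is the number of its forward moves minus the number of its backward moves up to that round. It is determined by the labels.

\begin{obs}\label{obs:bits}
Let $t<t'$, and suppose that the height in round $t'$ is minimum among the rounds $t,\dots,t'$. If a refresh edge for bit $j$ is used between these rounds, then the labels determine bit $j$ of the seed in round $t'$. Otherwise, this bit is the same in rounds $t$ and~$t'$.
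\end{obs}
\begin{proof}
Only refresh edges for bit $j$ change this bit. Consider the last use of such an edge. If it were forward, say from height $a$ to $a+1$, then the walk would later have to move from height $a+1$ to $a$. That would be another use of such an edge. So the last use is backward. It leaves a vertex with some label $(L+1,j,z)$ and sets the bit to~$z$.
\end{proof}

The next proposition connects arenas with the localization game.

\begin{proposition}\label{prop:transfer}
Let $A$ be an arena, $H=H(A)$, and $G=G(A,\kappa)$.
\begin{enumerate}[i)]
\item If $A$ is $\kappa$-searchable, then $\zeta(H)\le k_0$ and $\zeta(G)=1$.
\item If $A$ is $B$-evasive, then $\zeta(H)>B/24$ and $\zeta(G)>B/(24y)$.
\end{enumerate}
\end{proposition}

\subsection{Proof of Proposition~\ref{prop:transfer}}

\begin{proof}[Proof of i)]
Let $f$ be a $\kappa$-rule that catches every lazy walk. In every round on $H$, the cops probe the hub, all landmarks, and the test vertices of the tags that $f$ selects for the labels seen so far. These are at most $k_0$ probes.

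A robber at the hub or at a landmark is located by an answer zero. Otherwise the landmarks at distance one spell out his code. This locates him if he is at a test vertex, and it reveals his label if he is in~$A$. So a robber who is never located follows a lazy walk in $A$ whose labels the cops know. In some round he has a tested tag $s$. Then the vertices $u_{s,i}$ at distance one spell out his name. As names are nonzero, no other vertex of $A$ gives these answers, and he is located. Hence $\zeta(H)\le k_0$, and Lemma~\ref{lem:hjk} gives $\zeta(G)=1$.
\end{proof}

\begin{proof}[Proof of ii)]
We prove $\zeta(H^{1/y})>B/(24y)$ for every integer $y\ge1$, which covers both claims. Fix a strategy of $k$ cops on $H^{1/y}$, where $1\le k\le B/(24y)$. Extend it arbitrarily to answer sequences that cannot occur.

\emph{Default distances.}
Set $\mu(u_{s,i}):=\{s\}$, and set $\mu(p):=\emptyset$ if $p$ is the hub or a landmark. For a vertex $p$ of $H$ and a label $\lambda$, define $\delta(p,\lambda):=1$ if $p$ is the hub or a landmark adjacent to the vertices with label $\lambda$. Define $\delta(p,\lambda):=2$ otherwise. By \eqref{eq:local} and because of the hub, all vertices $p$ of $H$ and $v$ of $A$ satisfy
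\begin{equation}\label{eq:default}
\mu(p)\cap\chi(v)=\emptyset\quad\Longrightarrow\quad p\ne v\ \text{ and }\ \dist_H(p,v)=\delta(p,\lambda(v)).
\end{equation}
The \emph{ends} of an inner vertex $w$ of a $y$-path are the two endpoints of that path, and $\off(w,p)$ is the distance along the path from $w$ to the end $p$. A vertex $w$ of $H$ is its own only end, with $\off(w,w)=0$.

\emph{A rule.}
For a label sequence $\lambda_0,\lambda_1,\dots$ we define the \emph{default play}. Its \emph{segment} $t$ consists of the rounds $ty+i$ with $0\le i<y$. The cops follow their strategy, and in round $ty+i$ a probe at $w$ gets the answer
\begin{equation}\label{eq:answer}
\min_{p\text{ end of }w}\Bigl(\off(w,p)+\min\bigl\{y\,\delta(p,\lambda_t)+i,\ y\,\delta(p,\lambda_{t+1})+y-i\bigr\}\Bigr).
\end{equation}
A vertex is \emph{marked} in a round if it is probed in that round, or if it is the only position of the robber consistent with the answers up to and including that round. At most $k+1$ vertices are marked per round.

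Segments $0,\dots,t$ depend only on $\lambda_0,\dots,\lambda_{t+1}$. We may therefore define $f(\lambda_0,\dots,\lambda_{t+1})$ as the union of the sets $\mu(p)$ over all ends $p$ of vertices marked in segment $t-1$ or segment~$t$. This union has at most $2y(k+1)\cdot2\cdot3\le24ky\le B$ elements. So $f$ is a $B$-rule.

\emph{The robber.}
Let $v_0,v_1,\dots$ be a walk that escapes $f$. The robber runs along it in $H^{1/y}$. That is, in round $ty+i$ he is on the $y$-path from $v_t$ to $v_{t+1}$, at distance $i$ from~$v_t$.

Consider the default play for the labels of this walk. Let $w$ be marked in segment $t$, and let $p$ be an end of $w$. Then $\mu(p)$ is contained in both $f(\lambda_0,\dots,\lambda_{t+1})$ and $f(\lambda_0,\dots,\lambda_{t+2})$. Hence it is disjoint from $\chi(v_t)$ and from $\chi(v_{t+1})$. By \eqref{eq:default}, no end of $w$ equals $v_t$ or $v_{t+1}$, so $w$ is not on the robber's current $y$-path. A shortest path from $w$ to the robber thus passes through an end of $w$ and then through $v_t$ or $v_{t+1}$. Again by \eqref{eq:default}, its length is exactly~\eqref{eq:answer}.

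By induction on the rounds, the actual play equals the default play. If the robber were located, then his own vertex would be marked. But no marked vertex lies on his current $y$-path. So the strategy does not win.
\end{proof}

\subsection{Correctness of the Reduction}

It remains to analyze $A_\Gamma$. We treat the two directions separately.

\begin{proposition}\label{prop:yes}
If $\Gamma$ is 3-colorable, then $A_\Gamma$ is $B$-evasive for $B=2^d/(8\Lambda)$.
\end{proposition}
\begin{proof}
Fix a proper coloring $x$ and a $B$-rule $f$. For seeds $\sigma,\sigma'$ we define the \emph{lap} $W(\sigma,\sigma')$, a forward walk with one vertex in every layer. It starts at $(1,0,0\mid\sigma,0)$. In layer $(l,j)$ of a filter-gadget, $j\ge1$, it uses $z=x_j$. It thus reaches layer $(l,\nu)$ with $h=x_u-x_v\ne0$, where $\eta_l(\sigma)=\{u,v\}$ and $u<v$, and it can take the link edge. In layer $(L+1,j)$, $j\ge1$, it has $z=\sigma_j$ and the seed
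\begin{equation}\label{eq:mixed}
(\sigma'_1,\dots,\sigma'_j,\sigma_{j+1},\dots,\sigma_d).
\end{equation}
The labels of the lap depend only on $\sigma$, and all laps start with the same label. For any seeds $\sigma^0,\sigma^1,\dots$, the laps $W(\sigma^0,\sigma^1),W(\sigma^1,\sigma^2),\dots$ together form a walk. We say that its vertex $v_t$ is \emph{hit} if its seed lies in $f(\lambda_0,\dots,\lambda_{t+1})$.

We choose the seeds one at a time and maintain the following invariant. Once $\sigma^0,\dots,\sigma^{i-1}$ are fixed, there is a set $S$ of at least $2^{d-1}$ seeds such that, for every choice of $\sigma^i\in S$, no vertex of the first $i$ laps is hit. For $i=0$, take all seeds.

For the inductive step, call a pair $(\sigma,\sigma')$ \emph{bad} if choosing $\sigma^i=\sigma$ and $\sigma^{i+1}=\sigma'$ causes a hit in the lap $W(\sigma^i,\sigma^{i+1})$. We count the pairs that are hit in a fixed layer. Let $j$ be the number of bits refreshed up to this layer, so $j=0$ in the filter-gadgets. The labels of the earlier laps are already fixed. Hence the relevant value of $f$ depends only on the first $\min\{j+1,d\}$ bits of~$\sigma$. The pair is determined by these bits, by the seed~\eqref{eq:mixed}, and by $\sigma'_{j+1},\dots,\sigma'_d$. So at most $2^{j+1}\cdot B\cdot2^{d-j}=2^{d+1}B$ pairs are hit in this layer.

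In total there are at most $\Lambda2^{d+1}B=2^{2d-2}$ bad pairs. Thus some $\sigma^i\in S$ is the first entry of at most $2^{d-1}$ bad pairs. The seeds $\sigma'$ for which $(\sigma^i,\sigma')$ is not bad form the next set $S$. The resulting infinite walk escapes~$f$.
\end{proof}

\begin{proposition}\label{prop:no}
If $\Gamma$ is not 3-colorable, then $A_\Gamma$ is $7b$-searchable.
\end{proposition}
\begin{proof}
We define the rule round by round. In round $0$ it tests nothing. For $t\ge1$ and labels $\lambda_0,\dots,\lambda_t$, a \emph{candidate} is a lazy walk $v_0,\dots,v_t$ with these labels that is not caught before round $t$. Let $S_t$ be the set of seeds of the last vertices of all candidates. Given $\lambda_{t-1}$, there are at most seven possibilities for $\lambda_t$: the same label, or one of at most three labels in each neighboring layer. For each possibility, the rule tests $b$ seeds of the corresponding set $S_t$ in round $t$, or all of them if there are fewer. This is a $7b$-rule.

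Suppose that some infinite lazy walk is never caught, and consider the sets $S_t$ for its labels. Its own seed lies in $S_t$, so $|S_t|>b$ for all $t\ge1$. We distinguish three cases.

\emph{Case 1: The height is unbounded from below.}
Let $t'$ be the first round with height $-\Lambda$. By then the walk has used a refresh edge for every bit. Observation~\ref{obs:bits} with $t=0$ applies to every candidate and yields $|S_{t'}|=1$, a contradiction.

\emph{Case 2: The height has a finite limit inferior $a$.}
From some round on the height is at least $a$, and it equals $a$ infinitely often. Let $t<t'$ be two such late rounds with height $a$. By Observation~\ref{obs:bits}, the seed of a candidate in round $t'$ is a function of its seed in round $t$, and this function depends only on the labels. Since $b$ seeds of $S_t$ are tested in round $t$, we get $|S_{t'}|\le|S_t|-b$. This cannot happen infinitely often.

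\emph{Case 3: The height tends to infinity.}
Then there are rounds $t<t'$ such that the walk is in layer $(1,0)$ in round $t$, in layer $(L+1,0)$ in round $t'$, and inside the filter-gadgets in between. Every candidate for round $t'$ keeps one seed $\sigma$ throughout this period.

Fix $l\in[L]$. Consider the first move of this period from layer $(l,\nu)$ to layer $(l+1,0)$, and the last visit to layer $(l,0)$ before it. Between the two, only filter edges of gadget $l$ are used. Let $x_j\in\F_3$ be the sum of the values $z$ entered by forward moves into layer $(l,j)$ in this interval, minus the sum of the values $z$ left by backward moves out of layer $(l,j)$. The vector $x$ depends only on the labels.

A candidate starts the interval with $h=0$. It therefore ends it with $h=\sum_jx_jc_{l,j}(\sigma)=x_u-x_v$, where $\eta_l(\sigma)=\{u,v\}$ and $u<v$. It then takes a link edge, so $x_u\ne x_v$. Thus $x$ colors all edges of $\eta_l(S_{t'})$ properly, and hence $\eta_l(S_{t'})\ne E$. As this holds for every $l$, Lemma~\ref{lem:hash} gives $|S_{t'}|<b$, a contradiction.
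\end{proof}

\section{EXPTIME-Hardness of a Polynomial Gap}\label{sec:exp}

We now apply Proposition~\ref{prop:transfer} to a second arena, in which the robber has to carry out an exponentially long computation. A choice of the cops between two options cannot survive a large gap, because a large team can afford both. We therefore let the robber make all choices, and we let the cops veto a few out of many options.

Let $q$ be a prime. A \emph{program} with $m$ registers consists of a finite set of \emph{states} and a set of \emph{instructions} $e=(c,r,i,\alpha,\beta,c')$. Here $c$ and $c'$ are states, called the \emph{source} and the \emph{target}, $r\in\F_q$ is the \emph{coin}, $i\in[m]$, and $\alpha,\beta\in\{0,1\}$. A \emph{configuration} is a pair of a state and a vector $x\in\F_q^m$. The instruction $e$ \emph{applies} to $(c,x)$ if $x_i=\alpha$, and it then \emph{leads} to $(c',x+(\beta-\alpha)\unit_i)$. A \emph{run} is a sequence of such steps that starts in an arbitrary configuration.
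\begin{itemize}
\item A program is \emph{safe} if there is a nonempty set $Z$ of configurations with vectors in $\{0,1\}^m$ such that, for every configuration in $Z$ and every $r\in\F_q$, some instruction with coin $r$ applies and leads into~$Z$.
\item A program is \emph{refutable} if there are sets $K(c,x)\subseteq\F_q$ of size at most $m$ such that every infinite run leaves some configuration $(c,x)$ by an instruction whose coin is in $K(c,x)$.
\end{itemize}
The following lemma is proved in the appendix.

\begin{lemma}\label{lem:program}
For every language $\Lang\in\mathrm{EXPTIME}$ there is a polynomial $m=m(|w|)\ge|w|$ with the following property. Given a word $w$ and a prime $q$ with $m\le q\le2^{|w|}$, one can construct in time polynomial in $q$ a program that is safe if $w\in\Lang$ and refutable if $w\notin\Lang$. It has $m$ registers and at most $mq$ states, and every state is the source of at most $4q$ instructions.
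\end{lemma}

\paragraph{The arena.}
For a program $P$ we build an arena $A_P$ with one gadget per instruction. The robber stores the vector $x$ as a fingerprint $x(s)$ at a secret point $s$. Inside a gadget he transfers it to a new secret point $s'$. The old point is then published as the coin of the next instruction.

The gadget of $e=(c,r,i,\alpha,\beta,c')$ has the vertices
\[
(e,j,z\mid s,h,s',h')\qquad\text{with }-1\le j\le m+2,\quad z\in\{0,1\},\quad s,h,s',h'\in\F_q,
\]
where $z=0$ unless $j\in[m]\setminus\{i\}$. Such a vertex lies in \emph{layer} $j$ and has the label $(e,j,z)$. Its tags are $s$ and $s'$ if $j\le m+1$. In layer $m+2$ its only tag is $s'$. There are two types of edges, again written in forward direction.
\begin{itemize}
\item \emph{Transfer edges.} For $0\le j\le m+2$:
\[(e,j-1,\tilde z\mid s,h,s',h')\;-\;\bigl(e,j,z\mid s,\ h-zs^j,\ s',\ h'+z(s')^j\bigr).\]
\item \emph{Link edges.} For every instruction $\bar e=(c',\bar r,\bar\imath,\bar\alpha,\bar\beta,c'')$ whose source is the target of $e$, and all $s,h,s'\in\F_q$:
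\[(e,m+2,0\mid\bar r,0,s,h)\;-\;\bigl(\bar e,-1,0\mid s,\ h+\beta s^i-\bar\alpha s^{\bar\imath},\ s',\ 0\bigr).\]
\end{itemize}
Adjacent vertices share a tag, so \eqref{eq:local} holds with $\mu=\chi$.

\begin{proposition}\label{prop:safe}
If $P$ is safe, then $A_P$ is $B$-evasive for $B=(q-1)/(2m+8)$.
\end{proposition}
\begin{proof}
Consider an infinite run inside $Z$ with instructions $e_0,e_1,\dots$, and let $s_t$ be the coin of $e_{t+1}$. The run yields a forward walk as follows. Suppose that $e_t=(c,r,i,\alpha,\beta,c')$ is applied to $(c,x)$, and set $\hat x:=x-\alpha\unit_i$. \emph{Passage} $t$ starts at $(e_t,-1,0\mid s_t,\hat x(s_t),s_{t+1},0)$ and uses $z=\hat x_j$ in every layer $j\in[m]$. It ends at $(e_t,m+2,0\mid s_t,0,s_{t+1},\hat x(s_{t+1}))$, from where a link edge leads to the start of passage $t+1$.

Given a $B$-rule $f$, we construct the run step by step. Start with any configuration in $Z$ and any instruction $e_0$ that applies and leads into $Z$. Once $e_0,\dots,e_t$ are fixed, so are all labels of passages $0,\dots,t$. The value $s_t$ will serve as a tag in passage $t-1$, if $t\ge1$, and in passage $t$ except for its last vertex. For each of these vertices, the labels up to and including that of its successor are already fixed. So $s_t$ has to avoid at most $2(m+4)$ known values of $f$, which contain at most $q-1$ tags in total. Choose $s_t$ outside them, and let $e_{t+1}$ be an instruction with coin $s_t$ that applies and leads into $Z$. The resulting walk escapes~$f$.
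\end{proof}

\begin{proposition}\label{prop:refutable}
If $P$ is refutable, then $A_P$ is $(3m+3)$-searchable.
\end{proposition}
\begin{proof}
Two consecutive labels determine whether the robber moved, which type of edge he used, and in which direction. The rule maintains vectors $g,g'\in\F_q^m$, initially zero, which are meant to satisfy $h=g(s)$ and $h'=g'(s')$. It updates them as follows.
\begin{itemize}
\item A forward transfer move into a vertex with label $(e,j,1)$ replaces $(g,g')$ by $(g-\unit_j,g'+\unit_j)$. A backward transfer move out of such a vertex does the opposite. Other transfer moves change nothing.
\item A forward link move from $e$ to $\bar e$ replaces $(g,g')$ by $(g'+\beta\unit_i-\bar\alpha\unit_{\bar\imath},\,0)$.
\item A backward link move from $\bar e$ to $e$ replaces $(g,g')$ by $(0,\,g-\beta\unit_i+\bar\alpha\unit_{\bar\imath})$.
\end{itemize}
Nothing is tested in round $0$. If the latest label belongs to $e=(c,r,i,\alpha,\beta,c')$, then the following at most $3m+3$ tags are tested in the next round:
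\begin{enumerate}[(T1)]
\item the roots of $g$ if $g\neq0$, and the roots of $g'$ if $g'\ne0$;
\item the elements of $K(c',g'+\beta\unit_i)$;
\item the coin of $\bar e$, if the latest link move went backward out of the gadget of $\bar e$;
\item the number of rounds so far, modulo $q$;
\item the number of rounds so far that were spent outside layer $m+2$, modulo $q$.
\end{enumerate}

Suppose that some infinite lazy walk is never caught. Its link moves cut it into \emph{visits}. During a visit $s'$ is constant and is always a tag, so every visit is finite by (T4).

A visit that begins with a backward link move out of $\bar e$ starts at a vertex $(e,m+2,0\mid\bar r,0,s,h)$. All neighbors of this vertex in layer $m+1$ have the tag $\bar r$. By (T3), the walk stays at this vertex until it makes a forward link move.

Hence infinitely many visits begin with a forward link move. We call them \emph{attempts}. An attempt \emph{succeeds} if it ends with a forward link move, and it \emph{fails} otherwise. Consider an attempt in the gadget of $e=(c,r,i,\alpha,\beta,c')$. Its \emph{coin} is $r$, and its \emph{point} is $s$. Its \emph{configuration} is $(c,x)$, where $x$ is the value of $g+\alpha\unit_i$ at its beginning. At that time $g'=0$ and $h'=0$. The update rules thus ensure that, throughout the attempt,
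\begin{equation}\label{eq:inv}
g+g'=x-\alpha\unit_i,\qquad g'_i=0,\qquad h'=g'(s'),
\end{equation}
and that the \emph{error} $h-g(s)$ is constant.

\medskip\noindent\textbf{Claim 1:} After a failed attempt, the next attempt has the same configuration, coin, point, and error.

The failed attempt ends in layer $-1$ with $g'(s')=h'=0$. We first show that $g'=0$ at this time. This is clear if the attempt never left layer $-1$. Otherwise, consider its last move from layer $0$ to layer $-1$. This move does not change $g'$, so the tests in the round of arrival were computed from the final value of $g'$. The tag $s'$ was not tested, so $g'=0$ by (T1).

By \eqref{eq:inv}, we now have $g=x-\alpha\unit_i$. The walk takes a link edge backward to some vertex, and from the same vertex it takes a link edge forward into the gadget of some instruction $e^*$. By the definition of link edges, $e^*$ has source $c$ and coin $r$, and the point is again $s$. Let $i^*$ and $\alpha^*$ be the third and fourth entries of $e^*$. The two moves together add $\alpha\unit_i-\alpha^*\unit_{i^*}$ to $g$, and they add the value of this polynomial at $s$ to $h$. So the configuration and the error are unchanged, which proves Claim~1.

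\medskip\noindent\textbf{Claim 2:} After a successful attempt, the next attempt has error zero, a configuration of the form $(c',x')$, and a coin outside $K(c',x')$. If the successful attempt has error zero, then $e$ applies to $(c,x)$ and leads to $(c',x')$.

Let $g,g'$ denote the values at the end of the successful attempt. The next attempt has coin $s$ and configuration $(c',x')$ with $x'=g'+\beta\unit_i$. Its error is zero because $h'=g'(s')$.

Consider the last move of the successful attempt from layer $m$ to layer $m+1$. Neither this move nor any later transfer move of the attempt changes the two vectors. So the tests in the round of arrival were computed from $g$ and $g'$. In that round $s$ is a tag. Thus $s\notin K(c',x')$ by (T2), and by (T1) either $g=0$ or $g(s)\ne0$.

The attempt ends with $h=0$. If its error is zero, then $g(s)=0$ and hence $g=0$. Now \eqref{eq:inv} gives $x_i=\alpha$ and $x'=x+(\beta-\alpha)\unit_i$. This proves Claim~2.

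\medskip
Suppose that infinitely many attempts succeed. By the two claims, the successful attempts after the first one form an infinite run in which every coin avoids the set $K$ of the current configuration. This contradicts refutability.

So from some time on all attempts fail, and by Claim~1 they share one point $s$. From then on, every round spent outside layer $m+2$ belongs to an attempt, and $s$ is a tag in that round. There are infinitely many such rounds, and (T5) runs through all of $\F_q$ on them. Hence the walk is caught, a contradiction.
\end{proof}

\begin{theorem}\label{thm:exp}
It is EXPTIME-hard to distinguish $n$-vertex bipartite graphs with $\zeta(G)>n^{1/7}$ from those with $\zeta(G)=1$.
\end{theorem}
\begin{proof}
Let $\Lang\in\mathrm{EXPTIME}$. It suffices to treat sufficiently long words $w$. Take $m$ from Lemma~\ref{lem:program}, a prime $q$ with $m^{20}\le q\le2m^{20}$, and the corresponding program $P$. Output $G:=G(A_P,3m+3)$. This takes polynomial time.

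The program has at most $4mq^2$ instructions. Each gadget has $O(mq^4)$ vertices and transfer edges, and at most $4q\cdot q^3$ link edges leave it in forward direction. Thus $\|A_P\|=O(m^2q^6)$, $y=O(m\log m)$, and $n=O(m^{123}\log^3m)$.

If $w\notin\Lang$, then $\zeta(G)=1$ by Propositions~\ref{prop:refutable} and~\ref{prop:transfer}. If $w\in\Lang$, then Propositions~\ref{prop:safe} and~\ref{prop:transfer} give $\zeta(G)=\Omega(q/(my))=\Omega(m^{18}/\log m)$. Since $7\cdot18>123$, this exceeds $n^{1/7}$ for long~$w$.
\end{proof}

\section{Running Time and Approximation Lower Bounds}\label{sec:bounds}

We return to the reduction of Section~\ref{sec:construction} and choose its parameter $d$. Let $G=G(A_\Gamma,7b)$ have $n$ vertices. The numbers $b$, $\Lambda$, $\ell$, $k_0$, and $y$ are bounded by a polynomial in $Rd$, and $G$ can be constructed in time polynomial in $n$. By Propositions~\ref{prop:transfer}, \ref{prop:yes}, and~\ref{prop:no}, there is an absolute constant $C$ such that $2^d\le n\le2^d(Rd)^C$ and
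\begin{equation}\label{eq:gap}
\zeta(G)>\frac{n}{(Rd)^C}\ \text{ if $\Gamma$ is 3-colorable},\qquad \zeta(G)=1\ \text{ otherwise}.
\end{equation}
The same statements hold for $H(A_\Gamma)$ and its number of vertices, except that the second case of \eqref{eq:gap} becomes $\zeta(H(A_\Gamma))\le(Rd)^C$.

\begin{theorem}\label{thm:np}
For every fixed $0<\varepsilon<1/2$ it is NP-hard to distinguish
\begin{enumerate}[i)]
\item $\zeta(G)>n^{1-\varepsilon}$ from $\zeta(G)=1$ on bipartite graphs, and
\item $\zeta(G)>n^{1-\varepsilon}$ from $\zeta(G)\le n^{\varepsilon}$ on graphs of diameter two.
\end{enumerate}
Hence, unless $\mathrm P=\mathrm{NP}$, neither class admits a polynomial-time factor-$n^{1-\varepsilon}$ approximation of the localization number for any $\varepsilon>0$.
\end{theorem}
\begin{proof}
Set $d:=\lceil(2C/\varepsilon)\log R\rceil$. Then the reduction runs in polynomial time. For large $R$ we have $d\le R$, and so $(Rd)^C\le R^{2C}\le2^{\varepsilon d}\le n^\varepsilon$. Both hardness claims follow from \eqref{eq:gap} and the remark after it. For the approximation bound on graphs of diameter two, apply ii) with $\varepsilon/2$.
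\end{proof}

A larger value of $d$ brings the factor closer to $n$.

\begin{theorem}\label{thm:eth}
There is a constant $c$ such that, unless the ETH fails, the localization number has no polynomial-time factor-$n/(\log n)^c$ approximation, even if this guarantee is required only for sufficiently large bipartite graphs.
\end{theorem}
\begin{proof}
Set $d:=\lceil\sqrt R\rceil$ and $c:=3C$. Then $n=2^{O(\sqrt R)}$ and $(Rd)^C\le d^{3C}\le(\log n)^c$. By \eqref{eq:gap}, such an approximation would decide \Col{} in $2^{O(\sqrt R)}$ time.
\end{proof}

The last bound is unconditional.

\begin{theorem}\label{thm:uncond}
There is a constant $\gamma>0$ such that no deterministic algorithm with running time $O(2^{n^\gamma})$ approximates the localization number within a factor of $n^{1/7}$.
\end{theorem}
\begin{proof}
By the time hierarchy theorem, some language in EXPTIME cannot be decided in $O(2^{|w|})$ time. For this language, Theorem~\ref{thm:exp} maps all long words $w$ to graphs with $n\le|w|^a$, where $a$ is a constant. For $\gamma:=1/(2a)$, an algorithm as in the statement would decide the language in $2^{O(\sqrt{|w|})}$ time.
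\end{proof}

\section{Conclusion}

Allowing the target to move changes the best polynomial-time approximation factor from $\Theta(\log n)$ for the metric dimension to $n^{1-o(1)}$ for the localization number, unless $\mathrm P=\mathrm{NP}$. In contrast to~\cite{HN13}, our graphs have vertices of large degree. This cannot be avoided, since graphs of maximum degree $\Delta$ satisfy $\zeta(G)=O(\Delta^2)$~\cite{HJK18}.

We did not optimize the exponent $1/7$, and we leave open whether the gap $n^{1-\varepsilon}$ is EXPTIME-hard as well. It would also be interesting to determine the approximability on planar graphs and on graphs of bounded treewidth, where the localization number is still unbounded~\cite{BGG18}.

\appendix
\section{Proof of Lemma~\ref{lem:program}}

The proof adapts known ideas. We run the sum-check protocol~\cite{LFKN92} layer by layer, as in~\cite{GKR15}, on an arithmetized exponential-time computation, as in~\cite{FK97}. We organize it as a self-reducible sequence of polynomials, as in~\cite{TV07}. Refutability is a form of round-by-round soundness~\cite{CCH19}. Below, ``efficiently'' means in time polynomial in $|w|$. Note that $\log q\le|w|$.

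\paragraph{The computation.}
Take a deterministic one-tape machine that decides $\Lang$ in exponential time. Its computation on $w$ has the following standard description, for some $d\ge|w|$ that is polynomial in $|w|$. The cells are indexed by the integers modulo $2^d$. At time $t$, cell $v$ holds a symbol $a_t(v)$ from a fixed alphabet $\{0,\dots,\theta-1\}$, which also records the head and its state. A fixed local rule $\psi$ gives
\[a_{t+1}(v)=\psi\bigl(a_t(v-1),a_t(v),a_t(v+1)\bigr).\]
We have $a_0(v)=0$ outside the first $|w|+1$ cells, and $w\in\Lang$ if and only if $a_{2^d}(0)=1$.

We will take $m\ge\theta+3$, so the symbols are distinct elements of $\F_q$, and so are $0,1,2$. By interpolation, we regard $\psi$ as a polynomial of degree less than $\theta$ in each variable.

\paragraph{A sequence of polynomials.}
Identify cells with vectors in $\{0,1\}^d$, least significant bit first. For field elements let $\eq(a,a'):=aa'+(1-a)(1-a')$, and for vectors let $\eq(z,v):=\prod_l\eq(z_l,v_l)$. Define
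\begin{align*}
T_t(z)&:=\sum_{v\in\{0,1\}^d}\eq(z,v)\,a_t(v),\\
S(u,v)&:=\prod_{l=1}^du_l(1-v_l)+\sum_{k=1}^d(1-u_k)v_k\prod_{l<k}u_l(1-v_l)\prod_{l>k}\eq(u_l,v_l).
\end{align*}
On Boolean vectors, $T_t$ agrees with $a_t$, and $S(u,v)$ indicates whether $v=u+1$ modulo $2^d$. Hence
\begin{equation}\label{eq:sum}
T_{t+1}(z)=\sum_{u,v,v'\in\{0,1\}^d}\eq(z,v)\,S(u,v)\,S(v,v')\,\psi\bigl(T_t(u),T_t(v),T_t(v')\bigr).
\end{equation}

Let $M:=2^d(3d+1)$. We define polynomials $Q_0,\dots,Q_M$ in the $4d$ variables $\xi=(z,u,v,v')$. Start with $Q_0:=T_0(z)$. After $Q_{t(3d+1)}=T_t(z)$ comes the summand of~\eqref{eq:sum}. Each of the next $3d$ polynomials arises from its predecessor by summing one further variable of $(u,v,v')$ over $\{0,1\}$. By \eqref{eq:sum}, the last of these is $T_{t+1}(z)$. The sequence has the following properties.
\begin{enumerate}[(a)]
\item Every $Q_j$ has total degree at most $D:=(6+3\theta)d$.
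\item $Q_0$ can be evaluated efficiently, and $w\in\Lang$ if and only if $Q_M(0)=1$.
\item For $j\ge1$ and $\xi\in\F_q^{4d}$ we have
\[Q_j(\xi)=\Phi_{j,\xi}\bigl(Q_{j-1}(\xi^0),Q_{j-1}(\xi^1),Q_{j-1}(\xi^2)\bigr),\]
where the points $\xi^0,\xi^1,\xi^2$ can be computed efficiently from $j$ and $\xi$, and the function $\Phi_{j,\xi}$ can be evaluated efficiently.
\end{enumerate}
For (c), note that the summand of \eqref{eq:sum} needs three values of its predecessor. A summation step needs two, and we repeat one of them. Let $\omega_{j,\xi}\colon\F_q\to\F_q^{4d}$ be the curve of degree at most two with $\omega_{j,\xi}(k)=\xi^k$ for $k=0,1,2$.

\paragraph{Positions and moves.}
A \emph{position} is a triple $\pi=(j,\xi,\varphi)$, where $j\in[M]$, $\xi\in\F_q^{4d}$, and $\varphi$ is a univariate polynomial of degree at most $2D$. Its \emph{value} is $\Phi_{j,\xi}(\varphi(0),\varphi(1),\varphi(2))$. It is \emph{true} if $\varphi=Q_{j-1}\circ\omega_{j,\xi}$ as polynomials, and \emph{false} otherwise. For all $j$ and $\xi$ there is exactly one true position, and by (c) its value is $Q_j(\xi)$.

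For $r\in\F_q$, an \emph{$r$-move} leads from $\pi$ to the following positions.
\begin{itemize}
\item If $j\ge2$, it leads to any position $(j-1,\omega_{j,\xi}(r),\varphi')$ of value $\varphi(r)$.
\item If $j=1$ and $\varphi(r)=Q_0(\omega_{1,\xi}(r))$, it leads to any position $(M,0,\varphi')$ of value $1$. This move is a \emph{restart}.
\end{itemize}
If $w\in\Lang$, then every true position has, for every $r$, an $r$-move to a true position. This follows from the definitions and from $Q_M(0)=1$.

Now let $w\notin\Lang$. For a false position $\pi$, let $K(\pi)$ be the set of the at most $2D$ roots of $\varphi-Q_{j-1}\circ\omega_{j,\xi}$. For a true position let $K(\pi):=\emptyset$. We claim that every infinite sequence of moves contains an $r$-move from some $\pi$ with $r\in K(\pi)$.

Suppose not. All moves other than restarts decrease $j$, so there are infinitely many restarts. The position after a restart has value $1\ne Q_M(0)$ and is therefore false. Consider an $r$-move from a false position $\pi$ with $r\notin K(\pi)$. Then $\varphi(r)\ne Q_{j-1}(\omega_{j,\xi}(r))$. So the move is not a restart, and the next position is false because it has the wrong value. By induction there is no further restart, a contradiction.

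\paragraph{The program.}
Encode positions and field elements by bit strings of fixed lengths. By (b) and (c), we can efficiently construct a Boolean circuit of fan-in two that accepts $(\pi,r,\pi')$ exactly if the three encodings are valid and an $r$-move leads from $\pi$ to~$\pi'$. The program has registers for $\pi$, $r$, $\pi'$, and the gates. Starting from a state $c_0$, it repeats the following loop.
\begin{enumerate}
\item An instruction with coin $r$ leaves the registers unchanged and leads from $c_0$ to a state that remembers $r$. Then the bits of $r$ are written to their registers.
\item Arbitrary bits are written to the registers of $\pi'$.
\item The circuit is evaluated gate by gate, overwriting the gate registers. If it rejects, then no instruction applies.
\item The string $\pi'$ is copied to $\pi$, and the program returns to $c_0$.
\end{enumerate}
Each elementary step reads or writes one register. A bit is read by two instructions with $\alpha=\beta$ and different targets. A bit $\beta$ is written by two instructions, one for each $\alpha\in\{0,1\}$. All instructions whose source is not $c_0$ are present with every coin. So each state is the source of at most $4q$ instructions. Besides its place in the loop, a state remembers either $r$ or at most two bits.

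We can thus choose a polynomial $m\ge\max\{|w|,2D,\theta+3\}$, independent of $q$, such that there are at most $m$ registers and at most $mq$ states. We add unused registers to have exactly~$m$.

If $w\in\Lang$, let $Z$ consist of all configurations with Boolean vectors that occur in a pass through the loop from a true position to a true position. This set shows that the program is safe.

If $w\notin\Lang$, set $K(c_0,x):=K(\pi)$ whenever the registers for $\pi$ in $x$ encode a position $\pi$. Let all other sets $K(c,x)$ be empty. Every infinite run returns to $c_0$ infinitely often. From its second visit to $c_0$ on, each pass through the loop performs an $r$-move, where $r$ is the coin used to leave $c_0$. By the claim above, one of these coins lies in the corresponding set $K(c_0,x)$. So the program is refutable. \qed

\end{document}
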